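\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{lm}{Lemma}
\newtheorem{df}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\large\bf A short proof of the birth of discrete Lorenz attractors\\
from non-simple homoclinic tangencies.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Gonchenko, Ovsyannikov and Tatjer \cite{GOT14} showed that discrete Lorenz attractors appear in generic unfoldings of a non-simple quadratic homoclinic tangency to a three-dimensional saddle with Jacobian 1. We give a shorter proof under the same hypotheses. Brouwer's theorem selects the parameters, and one affine rescaling, common to both types of non-simple tangency, brings the first return map close to the 3D H\'enon map.

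\section*{Introduction}

A {\em discrete Lorenz attractor} is the attractor of the period map of a flow with a Lorenz attractor under a small time-periodic forcing. It is pseudohyperbolic, so small perturbations do not destroy its chaotic behaviour \cite{TS08}. As in \cite{GOT14}, a diffeomorphism is said to have such an attractor if one of its iterates has one in some domain of the phase space.

The basic example is the 3D H\'enon map
\begin{equation}
H:\quad \bar X = Y,\qquad \bar Y = Z,\qquad \bar Z = M_1 + BX + M_2Y - Z^2 .
\label{H}
\end{equation}
In \cite{GOST05} its dynamics near $(M_1,M_2,B)=(-1/4,1,1)$ was reduced to the Shimizu--Morioka system. The existence of a Lorenz attractor in that system was later proved, with computer assistance, in \cite{CTZ18}. Together with the persistence result of \cite{TS08}, this gives the following statement.

\medskip
{\bf Theorem H} (\cite{GOST05}, \cite[Theorem 4]{CTZ18}, \cite{TS08}). {\em Let $r\geq3$. There are $M_1,M_2\in\mathbb R$, $B>0$ and a closed ball $Q\subset\mathbb R^3$ such that $H$, and every map $Q\to\mathbb R^3$ sufficiently $C^r$-close to $H|_Q$, has a discrete Lorenz attractor in $Q$.}
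\medskip

Hence these attractors are born at any global bifurcation whose first return maps approximate this map $H$. Such approximations were obtained for a homoclinic tangency to a saddle-focus in \cite{GMO06} and for heteroclinic cycles in \cite{GST09}; further cases are collected in \cite{O21}. For a saddle with three real multipliers of different moduli, the tangency has to be non-simple. Tangencies of this kind were introduced in \cite{Tat01} and studied further in \cite{GGT07}.

Consider an orientation-preserving $C^r$-diffeomorphism $f_0$ in dimension three, $r\geq 3$, with the following properties:

A) it has a fixed point $O$ with real multipliers $0<|\lambda_2|<|\lambda_1|<1<|\gamma|$;

B) $\lambda_1\lambda_2\gamma=1$;

C) $W^u(O)$ and $W^s(O)$ are quadratically tangent along a homoclinic orbit $\Gamma_0$;

D) this tangency is non-simple and nondegenerate (Definition~\ref{def}).

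Let $f_\mu$, $\mu=(\mu_1,\mu_2,\mu_3)$, be a $C^r$-family that unfolds C, D and B generically, in the sense of (\ref{mu}) below. We prove the main result of \cite{GOT14}.

\medskip
{\bf Main Theorem.} {\em There is an infinite sequence of pairwise disjoint open domains $\delta_k$ in the parameter space, converging to $\mu=0$, such that $f_\mu$ has a discrete Lorenz attractor for every $\mu\in\delta_k$.}
\medskip

The proof in \cite{GOT14} expands the first return map and normalizes it by successive coordinate changes, following the exponential order of each remainder. It then uses a separate rescaling for each of the two types of non-simple tangency. We proceed differently. First we write down six equations for a base point and the parameters. They converge to a system with a nondegenerate zero, so they have a solution. Then we rescale at the base point, in a basis built from the derivative of the return map itself. A determinant identity shows that this basis cannot degenerate fast enough to magnify the nonlinear terms. No rates of convergence are needed. Unlike \cite{GOT14}, we obtain no asymptotic formulas for the position of $\delta_k$; they are not part of the theorem.

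The reduction to $H$ is the strategy of \cite{GMO06,GOT14}, and the rescaling method goes back to \cite{TY86}. The idea of identifying the coefficient $B$ through the Jacobian is used in \cite{GOT14}. Our basis is a variant of the cyclic basis that gives the companion form in linear control theory \cite{K80}. We quote two results, on both of which \cite{GOT14} also relies: Theorem H and the standard description of orbits near a saddle. Neither concerns homoclinic tangencies.

Section~\ref{s1} fixes the setting. In Section~\ref{s2} we write down the first return maps, state the Rescaling Lemma and deduce the theorem from it. The lemma is proved in Section~\ref{s3}.

\section{Setting and definitions}\label{s1}

The {\em local map} $T_0$ is the restriction of $f_\mu$ to a small neighbourhood $U_0$ of the saddle. We use the standard $C^r$-coordinates $(x,y)$, $x=(x_1,x_2)$, of \cite{book,GST08}; see also \cite{GGT07}. The derivatives of the coordinate change with respect to the phase variables are uniformly bounded up to order $r$, and are jointly continuous in the point and $\mu$ up to order two. We take for $U_0$ a product of a disc and an interval, and usually omit $\mu$ from the notation. The following facts are known.

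\medskip
(a) The saddle is at the origin, $DT_0(O)=\diag(\lambda_1,\lambda_2,\gamma)$, $W^s_{loc}=\{y=0\}$ and $W^u_{loc}=\{x=0\}$. The leaves of the strong stable foliation $F^{ss}$ are the lines $\{x_1={\rm const},\,y=0\}$. Along $W^u_{loc}$, the tangent plane $P^{ue}$ to the extended unstable manifolds is $\{x_2=0\}$.

\medskip
(b) (Shilnikov cross-form.) For $(x,y)\in U_0$ and large $k$, exactly one orbit segment of $k$ steps in $U_0$ starts with the given $x$ and ends with the given $y$:
$$
T_0^k\bigl(x,q_k(x,y)\bigr)=\bigl(p_k(x,y),y\bigr).
$$
The functions $p_k,q_k$ are $C^r$ in $(x,y)$, and they and their first derivatives are continuous in $(x,y,\mu)$. As $k\to\infty$, uniformly in $(x,y)$ and small $\mu$,
\begin{equation}
\|p_k\|_{C^r}+\|q_k\|_{C^r}\to0,\qquad
\lambda_1^{-k}\,\partial_xp_k\to\diag(1,0),\qquad
\gamma^k\,\partial_yq_k\to1 .
\label{cross}
\end{equation}
These limits are a weakened form of the usual estimates.

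\medskip
Choose points $M^-\in W^u_{loc}$ and $M^+=f_0^{n_0}(M^-)\in W^s_{loc}$ of $\Gamma_0$ in the interior of $U_0$. The {\em global map} $T_1$ is $f_\mu^{n_0}$ near $M^-$. Write it as
$$
T_1(x,y)=\bigl(F(x,y),G(x,y)\bigr),\qquad F=(F_1,F_2).
$$
Since orientation is preserved, $\det DT_1>0$. Condition C says that, at $\mu=0$,
$$
G(M^-)=\partial_yG(M^-)=0,\qquad d:=\tfrac12\,\partial_y^2G(M^-)\neq0 .
$$
So $G(0,y)$ has a unique critical point $y^-(\mu)$ near $M^-$, continuous in $\mu$. Put
$$
x^+=F(0,y^-),\qquad b=(b_1,b_2)^\top=\partial_yF(0,y^-),\qquad c_1=\partial_{x_1}G(0,y^-).
$$
Here $b\neq0$, because $DT_1$ is invertible and $\partial_yG(0,y^-)=0$.

\begin{df}\label{def}
{\rm (\cite{Tat01,GOT14}.) The tangency is {\em non-simple} if the plane $DT_1(P^{ue})$ at $M^+$ is tangent to the leaf of $F^{ss}$ through $M^+$. It is then {\em nondegenerate} in two cases. In Case I this plane is transverse to $W^s_{loc}$. In Case II it is tangent to $W^s_{loc}$, but the curve $T_1(W^u_{loc})$ is not tangent to the leaf.}
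\end{df}

The plane is spanned by vectors of the form $(*,*,c_1)$ and $(b_1,b_2,0)$, and the leaf has direction $(0,1,0)$. Thus the tangency is non-simple exactly when $b_1c_1=0$. Case I is $b_1=0\neq c_1$, and Case II is $c_1=0\neq b_1$. Genericity of the unfolding means, as in \cite{GOT14}, that we may take as parameters
\begin{equation}
\mu_1=G(0,y^-),\qquad
\mu_2=\begin{cases}b_1&\text{in Case I},\\ c_1&\text{in Case II},\end{cases}\qquad
\mu_3=1-\lambda_1\lambda_2\gamma .
\label{mu}
\end{equation}
From now on the two cases need not be distinguished. We use only that
\begin{equation}
b_1c_1=\kappa(\mu)\,\mu_2,\qquad \text{with $\kappa$ continuous and } \kappa(0)\neq0 .
\label{kappa}
\end{equation}

\section{The first return maps $T_k(\mu)$}\label{s2}

The first return map is $T_k=T_1T_0^k$, a restriction of $f_\mu^{k+n_0}$. For $(x,y)$ near $(x^+,y^-)$, we give the point $(x,q_k(x,y))$ the {\em cross-coordinates} $(x,y)$. These are $C^r$-coordinates, since $\partial_yq_k\neq0$ by (\ref{cross}). Set
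$$
F_k(x,y)=F\bigl(p_k(x,y),y\bigr),\qquad
G_k(x,y,\bar y)=G\bigl(p_k(x,y),y\bigr)-q_k\bigl(F_k(x,y),\bar y\bigr).
$$
In cross-coordinates, $T_k$ takes $(x,y)$ to $(\bar x,\bar y)$ if and only if
\begin{equation}
\bar x=F_k(x,y),\qquad G_k(x,y,\bar y)=0 .
\label{Tk}
\end{equation}
By (\ref{cross}), on a fixed neighbourhood of $(x^+,y^-,y^-)$ and uniformly in small $\mu$, the $C^r$-norms of $F_k$ and $G_k$ are bounded, and
\begin{equation}
F_k\to F(0,y),\qquad G_k\to G(0,y)\qquad\text{in } C^2 .
\label{lim}
\end{equation}

\begin{lm}\label{resc}
{\rm (Rescaling Lemma.)} Fix $M_1,M_2\in\mathbb R$ and $B>0$. For all large $k$ there are parameter values $\mu^{(k)}\to0$ and affine changes of the cross-coordinates $(x,y)\mapsto(X,Y,Z)$ after which the maps $T_k(\mu^{(k)})$ converge to the map {\rm(\ref{H})} in $C^r$ on every ball.
\end{lm}

{\bf Proof of the Main Theorem.} Take $M_1,M_2,B$ and $Q$ from Theorem H. For each large $k$, the lemma gives a chart in which $f_{\mu^{(k)}}^{k+n_0}$ lies, on $Q$, in the open $C^r$-neighbourhood of $H$ provided by that theorem. Keep this chart fixed and vary $\mu$. The map $f_\mu^{k+n_0}$ varies continuously in $C^r$, so it has a discrete Lorenz attractor for all $\mu$ in an open ball around $\mu^{(k)}$, of radius less than $1/k$.

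Pick one nonzero point in each of these balls, all the points being different. They converge to $0$, so they can be surrounded by pairwise disjoint smaller balls $\delta_k$. \hfill$\square$

\section{Proof of Lemma~\ref{resc}}\label{s3}

Denote
$$
A=\partial_xF_k,\qquad u=\partial_yF_k,\qquad \ell=\partial_xG_k,\qquad
\varepsilon=-\partial_{\bar y}G_k=(\partial_yq_k)(F_k,\bar y),
$$
where we put $\bar y=y$ after differentiating. These are a $2\times2$ matrix, a column, a row and a nonzero number. Let $J>0$ be the Jacobian of $T_k$, in the original coordinates of $U_0$, at the point $(x,q_k(x,y))$. All five quantities depend on $k$ and are continuous in $(x,y,\mu)$.

\subsection{Choice of the base point and the parameters}

We claim that for large $k$ the six scalar equations
\begin{equation}
F_k=x,\qquad \partial_yG_k=0,\qquad G_k=-M_1\varepsilon^2/d,\qquad
\ell u=M_2\varepsilon,\qquad J=B,
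\label{sys}
\end{equation}
again taken at $\bar y=y$, have a solution $(x^*,y^*,\mu^{(k)})$ tending to $(x^+(0),y^-(0),0)$.

First we find the limits of the last two equations. By (\ref{cross}), $A=\partial_xF\,\partial_xp_k=O(|\lambda_1|^k)$. Since $\ell=\partial_xG\,\partial_xp_k-\partial_xq_k\,A$ and $\partial_xq_k\to0$, we get
$$
\lambda_1^{-k}\ell\to\bigl(\partial_{x_1}G(0,y),\,0\bigr).
$$
Also $u\to\partial_yF(0,y)$. Further, $\lambda_1^{-k}\varepsilon=O(|\lambda_1\gamma|^{-k})\to0$, because $|\lambda_1\gamma|=|\lambda_2|^{-1}>1$ at $\mu=0$.

By (a), and since $U_0$ is small, there is $\theta<1$ such that $T_0:(x,y)\mapsto(\bar x,\bar y)$ satisfies $|\bar x|\leq\theta|x|$ and $|y|\leq\theta|\bar y|$. So the $j$-th point of a segment of $k$ steps in $U_0$ is at distance $O(\theta^j+\theta^{k-j})$ from $O$. Summing $\ln\det DT_0$ along the segment and adding $\ln\det DT_1$ gives
$$
\ln J=k\ln(1-\mu_3)+O(1).
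$$

Now (\ref{sys}) is the equation $E_k=0$ for the continuous map
$$
E_k=\Bigl(F_k-x,\ \ \partial_yG_k,\ \ G_k+M_1\varepsilon^2/d,\ \
\lambda_1^{-k}(\ell u-M_2\varepsilon),\ \ k^{-1}\ln(J/B)\Bigr).
$$
By (\ref{lim}) and the limits just found, $E_k$ converges uniformly to
$$
E=\Bigl(F(0,y)-x,\ \ \partial_yG(0,y),\ \ G(0,y),\ \
\partial_{x_1}G(0,y)\,\partial_yF_1(0,y),\ \ \ln(1-\mu_3)\Bigr).
$$
Use the variables $w=(\xi,t,\mu)\in\mathbb R^6$, where $\xi=x-x^+(\mu)$ and $t=y-y^-(\mu)$. By (\ref{mu}) and (\ref{kappa}), $E(w)=Lw+o(|w|)$, where
$$
Lw=\bigl(b(0)\,t-\xi,\ \ 2d\,t,\ \ \mu_1,\ \ \kappa(0)\mu_2+ht,\ \ -\mu_3\bigr)
$$
and $h$ is a constant. The linear map $L$ is invertible, since $d\neq0$ and $\kappa(0)\neq0$.

For any sufficiently small $\rho>0$, we have $|w-L^{-1}E(w)|\leq\rho/2$ on the ball $|w|\leq\rho$. Hence, for all large $k$, the map $w\mapsto w-L^{-1}E_k(w)$ sends this ball into itself. By Brouwer's theorem it has a fixed point, which is a zero of $E_k$. As $\rho$ can be taken arbitrarily small, the claim follows.

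From now on $\mu=\mu^{(k)}$, and $A,u,\ell,\varepsilon$ are evaluated at the base point $(x^*,y^*)$. Note that $A$, $\ell$ and $\varepsilon$ tend to zero, while $u\to b(0)\neq0$.

\subsection{Choice of the basis}

Put $v=Au-(\tr A)u=-(\adj A)u$, where $\adj A$ is the adjugate of $A$. Then $v\to0$ and
\begin{equation}
Au=v+(\tr A)\,u,\qquad Av=-(\det A)\,u .
\label{CH}
\end{equation}

Consider the map $(x,y)\mapsto T_k(x,q_k(x,y))$, with values in the original coordinates. At the base point $F_k=x^*$, so its Jacobian there is $J\,\partial_yq_k(x^*,y^*)=B\varepsilon$. On the other hand, its components are $F_k$ and $G_k(x,y,y^*)+q_k(F_k,y^*)$. The summand $q_k(F_k,y^*)$ adds a combination of the first two rows of the Jacobi matrix to the third, and does not affect the determinant. As $\partial_yG_k=0$ at the base point,
\begin{equation}
B\varepsilon=\det\begin{pmatrix}A&u\\ \ell&0\end{pmatrix}=-\ell\,(\adj A)\,u=\ell v .
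\label{jac}
\end{equation}

Let $S$ be the matrix with columns $v,u$. By (\ref{jac}) and the equation $\ell u=M_2\varepsilon$,
$$
N:=\begin{pmatrix}\ell/\varepsilon\\ u^\top\end{pmatrix}S
=\begin{pmatrix}B&M_2\\ u^\top v&|u|^2\end{pmatrix}
\longrightarrow\begin{pmatrix}B&M_2\\ 0&|b(0)|^2\end{pmatrix}.
$$
The limit is invertible. Therefore $S$ is invertible for large $k$, and
\begin{equation}
\varepsilon S^{-1}=N^{-1}\begin{pmatrix}\ell\\ \varepsilon u^\top\end{pmatrix}\longrightarrow0 .
\label{small}
\end{equation}

\subsection{The rescaling}

Put $\sigma=-\varepsilon/d$ and define the new coordinates by
$$
x=x^*+\sigma(Xv+Yu),\qquad y=y^*+\sigma Z ,
$$
and likewise for $(\bar x,\bar y)$. Since $\sigma\to0$ and $u,v$ are bounded, any fixed ball in the new coordinates lies in the domain of (\ref{Tk}) for large $k$.

Below, $O(\cdot)$ and $o(\cdot)$ refer to the $C^r$-norm on an arbitrary fixed ball in the variables $(X,Y,Z,\bar Z)$. The derivatives of $F_k$ and $G_k$ of order $j\leq r$ in these variables are $O(|\sigma|^j)$. So their Taylor remainders at the base point are $O(\sigma^2)$ after the linear terms, and $O(|\sigma|^3)$ after the quadratic terms.

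As $F_k(x^*,y^*)=x^*$, the first equation of (\ref{Tk}), divided by $\sigma$, is
$$
\bar Xv+\bar Yu=XAv+YAu+Zu+O(|\sigma|).
$$
Substitute (\ref{CH}) and multiply by $S^{-1}$. By (\ref{small}) the remainder becomes $o(1)$. Since $A\to0$, we obtain
$$
\bar X=Y+o(1),\qquad \bar Y=Z+(\tr A)Y-(\det A)X+o(1)=Z+o(1).
$$

For the second equation, the constant and linear terms of $G_k$ at $(x^*,y^*,y^*)$ are given by (\ref{sys}) and (\ref{jac}). By (\ref{lim}), all its second derivatives there tend to zero, except $\partial_y^2G_k\to2d$. So the equation reads
$$
0=-M_1\varepsilon^2/d+\sigma\varepsilon\,(BX+M_2Y-\bar Z)+d\sigma^2Z^2+o(\sigma^2).
$$
We have $\varepsilon^2/d=d\sigma^2=-\sigma\varepsilon$, and division by $\sigma\varepsilon$ gives
$$
\bar Z=M_1+BX+M_2Y-Z^2+o(1).
$$
The last remainder depends on $\bar Z$, but tends to zero in $C^r$. By the implicit function theorem, for $(X,Y,Z)$ in a fixed ball and large $k$ the equation has a solution $\bar Z(X,Y,Z)$, which converges in $C^r$ to $M_1+BX+M_2Y-Z^2$. Thus $T_k(\mu^{(k)})\to H$ in $C^r$ on every ball, and the lemma is proved. \hfill$\square$

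\begin{thebibliography}{20}

\bibitem{GOT14} S.V. Gonchenko, I.I. Ovsyannikov, J.C. Tatjer. Birth of discrete Lorenz attractors at the bifurcations of 3D maps with homoclinic tangencies to saddle points. \textit{Regul. Chaotic Dyn.}, 2014, vol. 19, pp. 495--505; arXiv:1412.0738.

\bibitem{TS08} D.V. Turaev, L.P. Shilnikov. Pseudohyperbolicity and the problem on periodic perturbations of Lorenz-type attractors. \textit{Doklady Mathematics}, 2008, vol. 77, pp. 17--21.

\bibitem{GOST05} S.V. Gonchenko, I.I. Ovsyannikov, C. Sim\'o, D. Turaev. Three-dimensional H\'enon-like maps and wild Lorenz-like attractors. \textit{Int. J. Bifurc. Chaos}, 2005, vol. 15, pp. 3493--3508.

\bibitem{CTZ18} M.J. Capi\'nski, D. Turaev, P. Zgliczy\'nski. Computer assisted proof of the existence of the Lorenz attractor in the Shimizu--Morioka system. \textit{Nonlinearity}, 2018, vol. 31, pp. 5410--5440; arXiv:1711.10404.

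\bibitem{GMO06} S.V. Gonchenko, J.D. Meiss, I.I. Ovsyannikov. Chaotic dynamics of three-dimensional H\'enon maps that originate from a homoclinic bifurcation. \textit{Regul. Chaotic Dyn.}, 2006, vol. 11, pp. 191--212.

\bibitem{GST09} S.V. Gonchenko, L.P. Shilnikov, D.V. Turaev. On global bifurcations in three-dimensional diffeomorphisms leading to wild Lorenz-like attractors. \textit{Regul. Chaotic Dyn.}, 2009, vol. 14, pp. 137--147.

\bibitem{O21} I. Ovsyannikov. Global and local bifurcations, three-dimensional Henon maps and discrete Lorenz attractors. 2021, arXiv:2104.01262.

\bibitem{Tat01} J.C. Tatjer. Three-dimensional dissipative diffeomorphisms with homoclinic tangencies. \textit{Ergod. Th. Dynam. Sys.}, 2001, vol. 21, pp. 249--302.

\bibitem{GGT07} S.V. Gonchenko, V.S. Gonchenko, J.C. Tatjer. Bifurcations of three-dimensional diffeomorphisms with non-simple quadratic homoclinic tangencies and generalized H\'enon maps. \textit{Regul. Chaotic Dyn.}, 2007, vol. 12, pp. 233--266.

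\bibitem{TY86} L. Tedeschini-Lalli, J.A. Yorke. How often do simple dynamical processes have infinitely many coexisting sinks? \textit{Commun. Math. Phys.}, 1986, vol. 106, pp. 635--657.

\bibitem{K80} T. Kailath. \textit{Linear Systems}. Prentice-Hall, 1980.

\bibitem{book} L.P. Shilnikov, A.L. Shilnikov, D.V. Turaev, L.O. Chua. \textit{Methods of Qualitative Theory in Nonlinear Dynamics, Part I}. World Scientific, 1998.

\bibitem{GST08} S.V. Gonchenko, L.P. Shilnikov, D.V. Turaev. On dynamical properties of multidimensional diffeomorphisms from Newhouse regions: I. \textit{Nonlinearity}, 2008, vol. 21, pp. 923--972.

\end{thebibliography}
\end{document}
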